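# Optimal Hypotheses for Convergence and Negativity of Lyapunov Exponents in Generic Random Complex Dynamics, and the Sharp Noise Level for Random Relaxed Newton's Methods

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study i.i.d. random iteration in an arbitrary holomorphic family of rational maps of degree at least two. Sumi proved generic convergence for families that are mild and nice, and generic negativity of Lyapunov exponents for those that are also non-exceptional. We replace these hypotheses by necessary and sufficient ones. The conclusions of his convergence theorem hold if and only if every compact set of parameters generates a semigroup with non-empty Fatou set; this includes all families of polynomials. In such a family, negativity is generic if and only if there is no common parabolic cycle with $\nu\le 2k$, where $\nu$ is the number of petals and $k$ is the order at which the noise enters. Finally, we lower the noise radius in the random relaxed Newton's method from $1/2$ to $1/3$, and show that $1/3$ is optimal.

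## 1. Introduction and the main results

This paper concerns independent and identically distributed (i.i.d.) random iteration of rational maps on the Riemann sphere $\hat{\mathbb C}$. Noise often makes such a system more orderly than any one of its maps, and we want to say exactly when it does. A second motivation is root finding. No purely iterative rational algorithm is generally convergent in degree four or more [Mc], but a randomized Newton's method can converge for every polynomial [S21].

Random complex dynamics goes back to Fornæss and Sibony [FS], and is closely tied to the theory of rational semigroups [HM]. Sumi [S11, S13] introduced mean stability and proved that it is generic among polynomial systems. He and Watanabe [S13, SW] showed that, in families satisfying a non-degeneracy condition, the systems that are either mean stable or chaotic on the whole sphere are dense. Families whose maps share periodic points are harder. They were treated in [S21], which is the starting point of this paper.

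Let $\Lambda$ be a connected complex manifold, and let $\mathcal W=\{f_\lambda\}_{\lambda\in\Lambda}$ be a non-constant holomorphic family of rational maps of degree at least two. Put $\mathcal Y=\{f_\lambda:\lambda\in\Lambda\}$, with the uniform metric. Let $\mathfrak M$ be the space of compactly supported Borel probability measures on $\mathcal Y$. As in [S21], convergence in $\mathfrak M$ means weak convergence together with Hausdorff convergence of supports.

For $\tau\in\mathfrak M$, let $G_\tau$ be the semigroup generated by $\operatorname{supp}\tau$. It has a Fatou set $F(G_\tau)$, a Julia set $J(G_\tau)$, and a **kernel Julia set** $J_{\ker}(G_\tau)=\bigcap_{g\in G_\tau}g^{-1}(J(G_\tau))$. A **minimal set** is a minimal non-empty compact forward invariant set. It is **attracting** if it lies in an open set $A$, omitting at least three points, such that for some $n$ all compositions of $n$ maps of $\operatorname{supp}\tau$ send $A$ into one compact subset of $A$.

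Put $M_\tau\varphi=\int\varphi\circ g\,d\tau(g)$, and let $M_\tau^*$ be its dual. A random sequence $\gamma=(\gamma_1,\gamma_2,\dots)$ has law $\tilde\tau=\tau^{\otimes\mathbb N}$. We write $\gamma_{n,j}=\gamma_n\circ\dots\circ\gamma_j$, and $J_\gamma$ for the non-normality locus of $\{\gamma_{n,1}\}_n$.

The **singular set** $S$ consists of the points $z$ such that, for every $n$, the point $f_{\lambda_n}\circ\dots\circ f_{\lambda_1}(z)$ does not depend on the parameters. It is finite, and all $f_\lambda$ restrict to the same map $\sigma:S\to S$ (Lemma 2.1). The cycles of $\sigma$ are the **singular cycles**. In each singular cycle $L$, of period $p$, fix a base point $a$ and a local coordinate $x$ vanishing there. The **return maps**
$$h_w=f_{w_p}\circ\dots\circ f_{w_1},\qquad w\in\Lambda^p,$$
fix $a$. Let $m(h)$ be the multiplier of a return map $h$, and put $\chi(\tau,L)=\frac1p\int\log|m|\,d\tau^{\otimes p}$.

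We consider two properties of $\tau$.

**(Conv)**

- (I) There are $l,r\in\mathbb N$, probability measures $\eta_1,\dots,\eta_r$ and functions $\alpha_i:\hat{\mathbb C}\to[0,1]$ such that $(M_\tau^*)^{nl}\delta_y\to\sum_i\alpha_i(y)\eta_i$ for every $y\in\hat{\mathbb C}$. The limit is fixed by $(M_\tau^*)^l$.
- (II) The set $J_{\ker}(G_\tau)$ is finite, and there are finitely many minimal sets. For every $y$, almost surely $d(\gamma_{n,1}(y),L)\to0$ for some minimal set $L$.

**(Neg)** There are a set $\Omega$ with at most countable complement and constants $c_\tau<0$, $\rho_\tau\in(0,1)$ with the following property. For every $z\in\Omega$, almost surely, the orbit $z_j=\gamma_{j,1}(z)$, $z_0=z$, satisfies (a) and (b) for all $j\ge0$.

- (a) $\limsup_n\frac1n\log\|D(\gamma_{j+n,j+1})_{z_j}\|\le c_\tau$, in the spherical metric.
- (b) There are $\delta,C>0$ and a minimal set $L$, either attracting or a singular cycle in $J_{\ker}(G_\tau)$ with $\chi(\tau,L)<0$, such that for all $n$
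$$\operatorname{diam}\gamma_{j+n,j+1}(B(z_j,\delta))\le C\rho_\tau^n,\qquad d(z_{j+n},L)\le C\rho_\tau^n .$$

In addition, $J_\gamma$ has zero area almost surely.

In [S21] a family is called:

- *mild* if every $\tau$ has an attracting minimal set;
- *nice* if, at each point $z$ of a singular cycle, $\lambda\mapsto D(f_\lambda)_z$ is non-constant or identically zero;
- *non-exceptional* if no singular cycle has $\chi(\tau,L)=0$ for all $\tau$.

Theorem 1.1 of [S21] gives (Conv) on an open dense set for mild and nice families. Theorem 1.2 there gives (Neg) on an open dense set if the family is also non-exceptional.

We call $\mathcal W$ **tame** if, for every non-empty compact $\Lambda_0\subset\Lambda$, the semigroup generated by $\{f_\lambda:\lambda\in\Lambda_0\}$ has non-empty Fatou set. Mild families are tame by Montel's theorem, and so are all families of polynomials. Our first result identifies tameness as the exact hypothesis.

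**Theorem 1.1 (Convergence).** *For every family $\mathcal W$ there are open sets $\mathcal A,\mathcal B\subset\mathfrak M$ with dense union such that (Conv) holds on $\mathcal A$ and $J(G_\tau)=\hat{\mathbb C}$ on $\mathcal B$. Moreover, (Conv) holds on an open dense subset of $\mathfrak M$ if and only if $\mathcal W$ is tame.*

To state the second result, we attach two numbers to a singular cycle.

- Let $k\ge0$ be the least integer such that the coefficient of $x^{k+1}$ in $h_w$ depends on $w$.
- For $g\in\mathcal Y$, suppose that $m(g^p)$ is a root of unity of order $q$. Define $\nu(g)$ by $g^{pq}(x)=x+bx^{\nu(g)+1}+\cdots$ with $b\ne0$. If $m(g^p)$ is not a root of unity, put $\nu(g)=\infty$.

The cycle is **strongly parabolic** if $\nu(g)\le 2k$ for some $g\in\mathcal Y$. This forces $k\ge1$, so all return maps then have the same root of unity as multiplier.

**Theorem 1.2 (Negativity of Lyapunov exponents).** *Let $\mathcal W$ be tame. Then (Neg) holds on an open dense subset of $\mathfrak M$ if and only if no singular cycle is strongly parabolic.*

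In a nice family each function $m(h_w)$ is non-constant or identically zero, so no cycle is strongly parabolic. Hence Theorems 1.1 and 1.2 contain Theorems 1.1 and 1.2 of [S21], and non-exceptionality turns out to be unnecessary there.

Part (II) of (Conv) fails on $\mathcal B$. Part (I) survives in the following form.

**Theorem 1.3.** *If $S=\emptyset$, then (Conv)(I) holds on a dense $G_\delta$ subset of $\mathfrak M$, whether or not $\mathcal W$ is tame. This applies to the family of all rational maps of a given degree $d\ge2$.*

We turn to root finding. For a polynomial $g$ put $N_{g,\lambda}(z)=z-\lambda g(z)/g'(z)$. For $c\ne0$ put $\Lambda(c,r)=\{\lambda:|\lambda-c|\le r|c|\}$. Theorem 1.4 of [S21] gives almost sure convergence to a root when the law of $\lambda$ is absolutely continuous and its support contains a neighborhood of $\Lambda(1,1/2)$.

**Theorem 1.4 (Sharp noise level).**

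(I) *Let $\eta$ be a probability measure with compact support in $\{|\lambda-1|<1\}$, and suppose that $\operatorname{supp}\eta\supset\Lambda(c,1/3)$ for some $c\neq0$. Let $\lambda_1,\lambda_2,\dots$ be i.i.d. with law $\eta$. For every polynomial $g$ of degree at least two and all but countably many $z\in\mathbb C$, the sequence $N_{g,\lambda_n}\circ\dots\circ N_{g,\lambda_1}(z)$ almost surely converges exponentially fast to a root of $g$. If $\eta$ has no atoms, this holds for every $z$ outside $\{g'=0,\ g\ne0\}$.*

(II) *Let $r<1/3$ and $c\neq0$. In every sufficiently large degree there are a non-empty open set of polynomials and a non-empty open set of initial values for which the orbit does not converge, whatever $\lambda_n\in\Lambda(c,r)$ are chosen.*

**Remark 1.5.** We do not prove that (Conv)(I) holds on an open dense set in non-tame families. On $\mathcal B$ we obtain only Theorem 1.3, which assumes $S=\emptyset$. We also work with one connected family, as in Theorems 1.1 and 1.2 of [S21]. The versions given there for finite unions of families are not addressed.

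The strategy is as follows. As in [S13, S21, SW], we enlarge the support of $\tau$ slightly. Without niceness, orbits need not be able to reach an attracting minimal set. We show that the only other possibility, when the Fatou set is non-empty, is a petal shared by all return maps of a singular cycle.

For Theorem 1.2 we compare the drift near a neutral cycle, of order $|x|^\nu$, with the variance of the noise, of order $|x|^{2k}$. We use Lyapunov functions in the manner of Lamperti [L]. Guerini and Peters [GP] studied the different question of when a common neutral fixed point lies in the random Fatou set. For Theorem 1.4 we apply the argument principle on the largest disc contained in a spurious invariant set.

Section 2 contains preliminaries. Theorems 1.1–1.3 are proved in Section 3, and Theorem 1.4 in Section 4. Section 5 gives examples, and Section 6 lists the notation.

## 2. Preliminaries

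We use standard facts from [Mi] on the iteration of one map, and from [D] on martingales and finite Markov chains. The Fatou set of a semigroup is forward invariant, and its Julia set is backward invariant [HM]. A forward invariant open set that is not dense lies in the Fatou set, by Montel's theorem.

For a set of maps $\Gamma$, let $\Gamma^n$ be the set of compositions of $n$ of its elements, and let $\langle\Gamma\rangle=\bigcup_{n\ge1}\Gamma^n$. A point $z$ **reaches** a set $\Theta$ if $z\in\Theta$ or $g(z)\in\Theta$ for some $g\in\langle\Gamma\rangle$. The phrase "$\Gamma$ near $\Gamma_0$" refers to compact subsets of $\mathcal Y$ in the Hausdorff metric. For $B\subset\Lambda$ put $\mathcal Y_B=\{f_\lambda:\lambda\in B\}$. For $w\in\Lambda^n$ put $f_w=f_{w_n}\circ\dots\circ f_{w_1}$.

**Lemma 2.1.** *The set $S$ is finite, and all $f_\lambda$ restrict to the same self-map of $S$. There is $N$ such that the following hold for $z\notin S$ and $n\ge N$.*

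(i) *The map $w\mapsto f_w(z)$ on $\Lambda^n$ is non-constant, hence open.*

(ii) *Given $w^0\in\Lambda^n$ and a neighborhood of $w^0$, every $z'$ close enough to $z$ satisfies $f_w(z')=f_{w^0}(z)$ for some $w$ in that neighborhood.*

*Proof.* Let $S_n$ be the set of $z$ for which $w\mapsto f_w(z)$ is constant on $\Lambda^n$. The set $S_1$ is finite, since distinct rational maps agree at finitely many points. We have $S_{n+1}\subset S_n$, since fibers are finite and $\Lambda^n$ is connected. So $S_n=S$ for large $n$, which gives (i). Invariance of $S$ is immediate from its definition. For (ii), apply Hurwitz's theorem on a small analytic disc through $w^0$ on which $f_w(z)$ is non-constant. ∎

The next lemma is a variant of results in [S21, §§3.1, 3.3].

**Lemma 2.2.** *Let $\tau$ be a compactly supported probability measure on the space of non-constant rational maps.*

(i) *Let $\Theta$ be open and $Z$ closed, and suppose that every point outside $Z$ reaches $\Theta$ under $\operatorname{supp}\tau$. Then, for every $y$, almost surely the orbit of $y$ enters $\Theta$ or its distance to $Z$ tends to zero.*

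(ii) *Only countably many points land on a given finite set with positive probability.*

*Proof.* (i) The probability of entering $\Theta$ is lower semicontinuous in the starting point and positive off $Z$. So it is bounded below on each compact set $X$ disjoint from $Z$. By Lévy's zero–one law, almost every orbit that visits $X$ infinitely often enters $\Theta$. Exhaust $\hat{\mathbb C}\setminus Z$ by such sets.

(ii) If $d$ bounds the degrees, then $\sum_y\tilde\tau(\gamma_{n,1}(y)=b)\le d^n$ for all $b$ and $n$. ∎

**Definition 2.3.** A **trap** for a compact set $\Gamma\subset\mathcal Y$ is an open set $T$, possibly empty, with $\overline T\neq\hat{\mathbb C}$ and $\Gamma(\overline T)\subset T$.

A trap remains a trap for nearby sets of maps. Its closure lies in $F(\langle\Gamma\rangle)$. Since $J(\langle\Gamma\rangle)\ne\emptyset$, a finite union of traps is a trap.

**Lemma 2.4.** *Let $X$ be compact. If $\Gamma^n(X)\subset\operatorname{int}X$ and $X\cup\Gamma(X)\cup\dots\cup\Gamma^{n-1}(X)\ne\hat{\mathbb C}$, then $\operatorname{int}X$ lies in a trap.*

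*Proof.* Put $X_0=X$, and let $X_{i+1}$ be the closed $\varepsilon$-neighborhood of $\Gamma(X_i)$. For small $\varepsilon$ we have $X_n\subset\operatorname{int}X$ and $\bigcup_{i<n}X_i\ne\hat{\mathbb C}$. Then $\bigcup_{i<n}\operatorname{int}X_i$ is a trap. ∎

## 3. Random complex dynamical systems

### 3.1. Local dynamics at singular cycles

Fix a singular cycle $L$, and write $D_r=\{|x|<r\}$ and $D_r^*=D_r\setminus\{0\}$. By Cauchy's estimates, the $O$-terms below are uniform for maps near any compact set of maps.

Call $L$ **neutral** if $m(h_w)$ is a constant $\mu$ with $|\mu|=1$. In that case we can choose the coordinate and $\ell\ge1$ so that
$$h_w(x)=\mu x\bigl(1+c(h_w)x^\ell+O(x^{\ell+1})\bigr),\tag{3.1}$$
where either $c$ is non-constant, or $c$ is a non-zero constant and $\mu^\ell=1$.

To see this, start with $\ell=1$. If $c\equiv0$, increase $\ell$. If $c$ is constant and $\mu^\ell\ne1$, remove it by a change of coordinate $x\mapsto x+\beta x^{\ell+1}$. The process stops, for otherwise $h_w$ would not depend on $w$. If $c$ is non-constant then $\ell=k$. If $c$ is constant then $\nu(g)=\ell<k$ for all $g$.

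For $\Gamma\subset\mathcal Y$ we say that $L$ is of type

- **(A)** if $|m|<1$ on $\Gamma^p$;
- **(R)** if $|m|>1$ on $\Gamma^p$;
- **(P)** if $L$ is neutral, $\mu^\ell=1$, and $\operatorname{Re}(\theta c)>0$ on $\Gamma^p$ for some $\theta$ with $|\theta|=1$.

For an open set $B\subset\Lambda$ we say that $L$ is of type **(F)** if, for some $n\ge1$, $e\ge0$ and $|\omega|=1$,
$$f_w(x)=\omega x\bigl(1+x^e(C(w)+O(x))\bigr)\qquad(w\in\Lambda^{np}),\tag{3.2}$$
where $C$ is a non-constant holomorphic function with a zero in $B^{np}$.

**Lemma 3.1.** *For every non-empty open $B\subset\Lambda$, the cycle $L$ is of type (A), (R) or (P) for $\mathcal Y_B$, or of type (F) for $B$.*

*Proof.* If $0$ lies in the convex hull of an open subset of $\mathbb R$ or $\mathbb C$, then some finite sum of its elements, with repetitions, is $0$. Indeed, one can make the weights rational and compensate by moving one of the points.

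Suppose that $m$ is non-constant and that $L$ is of neither type (A) nor type (R). The finite values of $\log|m|$ on $B^p$ form an open set containing numbers of both signs. So some word in $B^{np}$ has a multiplier $\omega$ of modulus one. Then (3.2) holds with $e=0$ and $C=m/\omega-1$.

If $m$ is constant and $|m|\neq1$, the type is (A) or (R). If $L$ is neutral and $c$ is constant, the type is (P).

Finally let $c$ be non-constant, so that its image on $B^p$ is open. A composition of return maps $h_1,\dots,h_n$ has the form (3.2) with
$$\omega=\mu^n,\qquad e=\ell,\qquad C=\sum_i\mu^{(i-1)\ell}c(h_i).$$
Suppose $\mu^\ell\ne1$. If the image of $c$ contains the disc of radius $\varepsilon$ about $c_0$, the image of $C$ contains the disc of radius $n\varepsilon$ about $c_0\sum_i\mu^{(i-1)\ell}$. These centers are bounded, so $C$ has a zero for large $n$.

Suppose $\mu^\ell=1$. Either the open convex hull of the image of $c$ contains $0$, which gives type (F), or it lies in an open half-plane bounded by a line through $0$, which gives type (P). ∎

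**Lemma 3.2.** *Let $\Gamma_0\subset\mathcal Y$ be compact. The following hold for sufficiently small $r$.*

(i) *Let $L$ be of type (P) for $\Gamma_0$, and put $\zeta(x)=-\theta x^{-\ell}$. There is $\kappa>0$ such that, for all $\Gamma$ near $\Gamma_0$,*
$$\operatorname{Re}\zeta(h(x))\ge\operatorname{Re}\zeta(x)+\kappa\qquad(h\in\Gamma^p,\ x\in D_r^*).$$
*The **petal** $\Pi=\{\operatorname{Re}\zeta>r^{-\ell}\}$ lies in $F(\langle\Gamma\rangle)$. Every orbit starting in $\Pi$ converges to $L$, and $\langle\Gamma\rangle(\Pi)$ is not dense.*

(ii) *Let $L$ be of type (R) for $\Gamma_0$, or of type (F) for some $B$ with $\mathcal Y_B\subset\Gamma_0$. There is $n$ such that, for all $\Gamma$ near $\Gamma_0$ and $x\in D_r^*$, some $h\in\Gamma^{np}$ has $|h(x)|>|x|$.*

(iii) *If $L$ is of type (F) for $B$, then any point of $D_r^*$ is mapped to any other by some composition of elements of $\mathcal Y_B^p$.*

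*Proof.* (i) By (3.1), $\zeta(h(x))=\zeta(x)+\ell\theta c(h)+O(x)$. This gives the inequality, the inclusion $\Gamma^p(\Pi)\subset\Pi\subset D_r^*$, and convergence to $L$. The open invariant set $\bigcup_{i<p}\Gamma^i(\Pi)$ lies close to $L$, so Montel's theorem applies.

(ii) Type (R) is clear. In type (F), for small $\varepsilon$ there are four words with $C=\pm\varepsilon,\pm i\varepsilon$. The set $\Gamma^{np}$ contains maps whose values of $C$ are within $\varepsilon/4$ of these. For each $x$, one of them has $\operatorname{Re}(Cx^e)\ge\varepsilon|x|^e/4$. By (3.2) it increases $|x|$.

(iii) Apply Rouché's theorem on a small analytic disc through the zero of $C$. It gives $\varepsilon>0$ such that, for $x\in D_r^*$, the set $\mathcal Y_B^{np}(x)$ contains the disc of radius $\varepsilon|x|^{e+1}$ about $\omega x$.

Given $x,y\in D_r^*$, take a closed round annulus in $D_r^*$ containing both. On it these radii exceed some $\delta>0$. For large $j$ there is a chain $x=x_0,\dots,x_j=\omega^{-j}y$ in the annulus with steps shorter than $\delta$. Then $\omega^{i+1}x_{i+1}\in\mathcal Y_B^{np}(\omega^ix_i)$ for each $i<j$. ∎

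By Lemma 2.4, the base point of a cycle of type (A) for a compact set $\Gamma$ lies in a trap.

### 3.2. An open and dense dichotomy

Fix a non-empty compact set $\Lambda_0\subset\Lambda$ and a Riemannian metric on $\Lambda$. For small $t>0$, let $B_t$ be the open $t$-neighborhood of $\Lambda_0$, which is relatively compact. Put $\Gamma_t=\mathcal Y_{\overline{B_t}}$. Then $\Gamma_t\subset\mathcal Y_{B_s}$ for $t<s$.

Let $\{A_i\}$ be a countable base of open discs in $\hat{\mathbb C}$. Let $K^i_t$ be the set of points that do not reach $A_i$ under $\Gamma_t$. It is compact and $\Gamma_t$-invariant, and it decreases as $t$ increases.

Call $t$ **regular** if both of the following hold.

- (R1) Each singular cycle is of type (F) for $B_t$, or of type (A), (R) or (P) for $\Gamma_t$.
- (R2) Whenever $K^i_t\cap A_j\neq\emptyset$, there is $s>t$ with $K^i_s\cap A_j\ne\emptyset$.

All but countably many $t$ are regular. For (R1), exclude for each cycle the infimum of the $t$ for which it has type (F), and apply Lemma 3.1 to $B_s$ with $s$ slightly larger than $t$. For (R2), exclude the numbers $\sup\{t:K_t^i\cap A_j\ne\emptyset\}$.

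The next proposition is the main step. Tracing orbits backward from a singular cycle, as in its Case 3, was used for repelling cycles in [S21].

**Proposition 3.3.** *Let $t$ be regular. If $z\notin S$ has a non-dense $\langle\Gamma_t\rangle$-orbit, then $z$ reaches a trap or a petal of $\Gamma_t$.*

*Proof.* We have $z\in K_t^i$ for some $i$. The open set $\mathcal Y_{B_t}^N(z)\subset K_t^i$ contains some $A_j$ disjoint from $S$. By (R2), there is $s>t$ such that $z$ reaches a point of $K\setminus S$, where $K=K_s^i$.

Put $U=\operatorname{int}K$. This set is $\Gamma_s$-invariant and omits $A_i$, so it lies in $F(\langle\Gamma_s\rangle)$. By Lemma 2.1(i),
$$\Gamma_t^n(K\setminus S)\subset U\qquad(n\ge N).\tag{3.3}$$
So we may assume that $z\in U$. Let $E\subset K$ be the closure of $\{z\}\cup\langle\Gamma_t\rangle(z)$. If $E$ meets $S$, it contains a singular cycle.

*Case 1: $E$ contains a cycle of type (A).* Then $z$ reaches a trap.

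*Case 2: $E$ contains a cycle of type (F).* Then $a\in\overline U$, so $U$ meets $D_r^*$. By Lemma 3.2(iii), $K\supset D_r^*$, and hence $a\in U$. But Lemma 3.2(iii) contradicts equicontinuity at $a$. So this case does not occur.

*Case 3: $E$ contains a cycle $L$ of type (R) or (P).* Such a cycle lies in the Julia set of each map of $\Gamma_t$, so $L\cap U=\emptyset$. By (3.3), every point of $K$ that is mapped into $L$ by $\langle\Gamma_t\rangle$ belongs to $S$.

Fix a small $r$. We claim that there is $r'\in(0,r)$ with this property: for every $\Gamma_t$-orbit $z=z_0,z_1,\dots$, if $z_n\in D_{r'}$ then $n\ge p$ and $z_{n-p}\in D_r$.

Otherwise there is a sequence of orbits and times $n$ violating this, with $z_n\to a$. The times tend to infinity, because orbit segments of bounded length stay in a compact subset of $U$. Put $q=p\cdot\sharp S$. Along a subsequence, $z_{n-p-q}$ converges to some $b\in K$, and the last $p+q$ maps converge too. So $b$ is mapped to $a$, and therefore $b\in S$. Hence $z_{n-p}\to\sigma^q(b)$. This point is periodic and is sent to $a$ by $\sigma^p$, so it equals $a$. This contradiction proves the claim.

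Now take orbit points arbitrarily close to $a$, and go backward in steps of $p$ until the orbit first leaves $D_{r'}$. We obtain $\Gamma_t^p$-orbit segments in $D_r^*$ that start outside $D_{r'}$ and end arbitrarily close to $a$.

In type (R) this is impossible, since all return maps increase $|x|$ on $D_r^*$. In type (P) the segments have unbounded length, since $|h(x)|\ge|x|/2$. They start at points with $\operatorname{Re}\zeta\ge-(r')^{-\ell}$. By Lemma 3.2(i), the long ones end in the petal.

*Case 4: $E\cap S=\emptyset$.* By (3.3), $E'=\Gamma_t^N(E)$ is a compact invariant subset of $U\setminus S$. Give each component of $U$ its hyperbolic metric, with density $\varrho$ in a local chart.

For $y\in U\setminus S$ and $w\in B_s^N$, the hyperbolic norm of $D(f_w)_y$ is at most $1$. We claim that it is less than $1$. If it equals $1$ at $w^0$, then the plurisubharmonic function
$$w\mapsto\log|f_w'(y)|+\log\varrho(f_w(y))$$
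has a local maximum at $w^0$. So it is constant near $w^0$. The first term is pluriharmonic there, and $\log\varrho$ is strictly subharmonic. Hence $f_w(y)$ is constant in $w$, contrary to Lemma 2.1(i).

Let $X\subset U\setminus S$ be a small closed hyperbolic neighborhood of $E'$. By compactness, the maps of $\Gamma_t^N$ have derivative norm at most some $\kappa<1$ on $X$. Thus $\Gamma_t^N(X)\subset\operatorname{int}X$. All images of $X$ lie in $K$, so Lemma 2.4 puts $E'$ in a trap. ∎

We next show that reaching a set is stable under perturbation, even for points close to $S$.

**Lemma 3.4.** *Let $t$ be regular. Let $\mathcal U$ be a collection of open sets such that every $z\notin S$ reaches one of them under $\Gamma_t$. Suppose that $\mathcal U$ includes a neighborhood of the base point of each cycle of type (A), and a petal of each cycle of type (P). Then there is a finite union $\Theta$ of members of $\mathcal U$ such that, for all $\Gamma$ near $\Gamma_t$, every $z\notin S$ reaches $\Theta$ under $\Gamma$.*

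*Proof.* Choose $\lambda_0\in B_t$ such that the local degree of $f_{\lambda_0}$ at each point of $S$ is the least possible in $\mathcal Y$. This holds outside a proper analytic subset of $\Lambda$. Choose open discs $V_b$ about the points $b\in S$, with disjoint closures, so small that the following hold for $\Gamma$ near $\Gamma_t$.

1. The set $\Gamma(V_b)$ meets no $V_{b'}$ with $b'\ne\sigma(b)$.
2. Some $g_0\in\Gamma$ satisfies $g_0^{-1}(\sigma(b))\cap V_b=\{b\}$ for all $b\in S$.
3. At a base point $a$, Lemma 3.2(i) or (ii) applies on $V_a$ or, in type (A), $V_a$ lies in the given neighborhood.

For (2), take $g_0$ close to $f_{\lambda_0}$. By Rouché's theorem the two maps take the value $\sigma(b)$ equally often in $V_b$. By minimality of the local degree, $b$ accounts for all these solutions.

Let $V=\bigcup_bV_b$. By compactness, there is a finite union $\Theta$ such that every point outside $V$ reaches $\Theta$ under every $\Gamma$ near $\Gamma_t$. Include in $\Theta$ the given neighborhoods and petals.

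The set $Z$ of points that do not reach $\Theta$ under $\Gamma$ is compact, invariant and contained in $V$. Suppose that $Z\not\subset S$. Iterating $g_0$ and using (1) and (2), we find a point of $Z$ in $V_a\setminus\{a\}$ for some base point $a$. By (1), $Z\cap V_a$ is $\Gamma^p$-invariant.

In type (A) this contradicts $V_a\subset\Theta$. In type (P) the point eventually enters the petal, by Lemma 3.2(i). In types (R) and (F), a point of $Z\cap V_a$ with maximal $|x|$ contradicts Lemma 3.2(ii). ∎

Call a compact set $\Gamma$ **captive** if every $z\notin S$ reaches the union of one trap $T$ and finitely many petals. Call $\tau$ captive if its support is.

**Proposition 3.5.** *If $t$ is regular, one of the following holds.*

(i) *Every $\Gamma$ near $\Gamma_t$ is captive.*

(ii) *Every $z\notin S$ has a dense $\langle\Gamma_t\rangle$-orbit, and $J(\langle\Gamma\rangle)=\hat{\mathbb C}$ for every $\Gamma$ near $\Gamma_t$.*

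*Proof.* Suppose that some $z\notin S$ has a non-dense orbit. By Proposition 3.3 there is a non-empty trap or a petal. Points with dense orbits reach it, and the other points outside $S$ are covered by Proposition 3.3. Lemma 3.4, applied to the collection of all traps and petals, gives (i).

Suppose that all these orbits are dense. Then there are no cycles of type (A) or (P). We use a covering argument of the kind familiar from blenders [BD].

Take $f\in\mathcal Y_{B_t}$, a repelling periodic point $y\notin S$ of $f$, and $n\ge N$ with $f^n(y)=y$. By Lemma 2.1(ii), there are an open disc $D\ni y$ and $\beta>1$ such that each $z\in\overline D$ has some $g\in\Gamma_t^n$ with
$$g(z)\in D,\qquad\|Dg_z\|>\beta.$$
By compactness this persists for $\Gamma$ near $\Gamma_t$. Iterating, we get unbounded spherical derivatives at each point of $D$, so $D\subset J(\langle\Gamma\rangle)$. By Lemma 3.4 with $\mathcal U=\{D\}$, every $z\notin S$ reaches $D$ under $\Gamma$. Hence $J(\langle\Gamma\rangle)=\hat{\mathbb C}$. ∎

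### 3.3. Convergence

**Proposition 3.6.** *A captive $\tau$ satisfies (Conv). Each minimal set is attracting or is a singular cycle contained in $J_{\ker}(G_\tau)$. For every initial value, almost surely the orbit enters the trap $T$ or converges to a singular cycle. In the first case (Neg)(b) holds almost surely, with a rate depending only on $\tau$.*

*Proof.* Let $\Gamma=\operatorname{supp}\tau$. Traps and petals lie in the Fatou set, so $J_{\ker}(G_\tau)\subset S$. By Lemma 2.2(i), almost every orbit enters $T$ or approaches $S$. An orbit that approaches $S$ eventually follows a $\sigma$-orbit, by continuity. So it converges to a singular cycle, and it converges to a single point along the multiples of the period.

*Contraction in the trap.* Put $E=\Gamma(\overline T)$. Let $T_1,\dots,T_q$ be the components of $T$ that meet $E$, and put $E_i=E\cap T_i$. Each $g\in\Gamma$ maps each component of $T$ into a single $E_j$. So the index of the component evolves as a finite Markov chain, with some transition matrix $P$.

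Choose an open set $T'$ with $E\subset T'\Subset T$. Each $g:T\to T'$ does not expand the hyperbolic metrics, and the inclusion $T'\to T$ contracts them uniformly on $E$. So there are $C$ and $\kappa<1$ with
$$\operatorname{diam}g(T_i)\le C\kappa^n\qquad(g\in\Gamma^n).\tag{3.4}$$

*Minimal sets.* A minimal set not contained in $S$ cannot meet a petal, since it would then contain a singular cycle. So it meets $T$, lies in $E$, and is attracting. By (3.4), each $E_i$ meets at most one minimal set. Thus there are finitely many.

Let $L$ be a singular cycle not contained in $E$, so that $L\cap\overline T=\emptyset$. If $L$ met the Fatou set, it would lie in it and would not be of type (P). By equicontinuity, points near $L$ could then reach neither $T$ nor a petal. So $L\subset J_{\ker}(G_\tau)$.

Almost surely the index chain enters a closed communicating class. The union of the corresponding $E_i$ is compact and invariant, so it contains a minimal set, and that set meets each of these $E_i$. Now (3.4) gives (Neg)(b) for orbits entering $T$. This completes the proof of (II).

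*Convergence of measures.* Choose a multiple $l$ of the periods of all singular cycles such that $P^{nl}$ converges. Pick $x_j\in E_j$, and let $\varphi$ be continuous. By (3.4) there are $\varepsilon_u\to0$ such that, for $y\in E_i$ and all $n,u$,
$$\Bigl|M_\tau^{(n+u)l}\varphi(y)-\sum_j(P^{nl})_{ij}M_\tau^{ul}\varphi(x_j)\Bigr|\le\varepsilon_u.$$
Let $n\to\infty$ and then $u\to\infty$. It follows that $(M_\tau^*)^{nl}\delta_y$ converges to a measure $\eta_i$ that depends only on $i$.

For general $y$, apply the strong Markov property at the first multiple of $l$ at which the orbit lies in $E$. On the event that there is no such time, $\gamma_{nl,1}(y)$ almost surely converges to a point of $S$. By dominated convergence, $(M_\tau^*)^{nl}\delta_y$ tends to a convex combination of the $\eta_i$ and the $\delta_b$, $b\in S$. The limit is fixed by $(M_\tau^*)^l$, by continuity. ∎

**Proof of Theorem 1.1.** Let $\mathcal A$ be the interior of the set of captive measures. Let $\mathcal B$ be the interior of $\{\tau:J(G_\tau)=\hat{\mathbb C}\}$. By Proposition 3.6, (Conv) holds on $\mathcal A$.

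Finitely supported measures $\sum p_i\delta_{f_{\lambda_i}}$ are dense in $\mathfrak M$. Given one, take $\Lambda_0=\{\lambda_i\}$. Define $\tau_t$ by replacing each $\delta_{f_{\lambda_i}}$ with the image of normalized volume on the $t$-ball about $\lambda_i$. Then $\operatorname{supp}\tau_t=\Gamma_t$, and $\tau_t$ tends to the given measure as $t\to0$. For regular $t$, Proposition 3.5 gives $\tau_t\in\mathcal A\cup\mathcal B$. So the union is dense. If $\mathcal W$ is tame then $\tau_t\notin\mathcal B$, so $\mathcal A$ is dense.

If $\mathcal W$ is not tame, choose $\Lambda_0$ generating a semigroup with empty Fatou set, and choose a regular $t$. Then $\Gamma_t$ is not captive, so $\mathcal B\ne\emptyset$ by Proposition 3.5. On $\mathcal B$ we have $J_{\ker}(G_\tau)=\hat{\mathbb C}$, so (Conv) fails there. ∎

### 3.4. Lyapunov exponents

Fix a singular cycle $L$ and put $\Gamma=\operatorname{supp}\tau$. The symbol $\mathbb E$ denotes expectation over a return map $h$ with law induced by $\tau^{\otimes p}$. For a function $V$ we write $\Delta V=V(h(x))-V(x)$.

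**Lemma 3.7.** *If $\chi(\tau,L)<0$, then almost every orbit that converges to $L$ satisfies the estimates in (Neg)(b), with a rate depending only on $\tau$.*

*Proof.* Choose $\varepsilon>0$ with $\beta=\mathbb E\log(|m|+\varepsilon)<0$. Choose $r$ such that $|h'|\le|m(h)|+\varepsilon$ on $D_r$ for all $h\in\Gamma^p$.

For arbitrarily large $n_0$, the orbit points $x_j$ at times $n_0+jp$ all lie in $D_{r/2}$. Let $h_1,h_2,\dots$ be the successive return maps, and put $s_j=\sum_{i\le j}\log(|m(h_i)|+\varepsilon)$, with $s_0=0$. Almost surely $s_j/j\to\beta$ for every $n_0$.

Put $\delta=\frac r2\exp(-\sup_js_j)$. By induction, $h_j\circ\dots\circ h_1$ maps the $\delta$-disc about $x_0$ into the $\delta e^{s_j}$-disc about $x_j$, which lies in $D_r$. Also $|x_j|\le|x_0|e^{s_j}$. This gives (b) with any rate greater than $e^{\beta/p}$. Earlier starting times follow by continuity. ∎

Call $L$ **non-absorbing** if, for every initial value, almost every orbit that converges to $L$ lands on $L$.

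**Lemma 3.8.** *Let $V$ be continuous near $x=0$ for $x\neq0$, with $V(x)\to\infty$ as $x\to0$. Suppose that, for small $x\ne0$, the increment $\Delta V$ is uniformly bounded and*
$$8V\,\mathbb E[\Delta V]\le\mathbb E[(\Delta V)^2].$$
*Then $L$ is non-absorbing.*

*Proof.* For $|\Delta|\le V/2$, Taylor's formula gives
$$\sqrt{V+\Delta}\le\sqrt V+\frac{\Delta}{2\sqrt V}-\frac{\Delta^2}{16V^{3/2}}.$$
So $\sqrt V$, stopped on leaving a small punctured disc, is a non-negative supermartingale. Almost surely it does not tend to infinity. Apply this from each possible starting time. ∎

We now compute the drift at a neutral cycle.

**Lemma 3.9.** *Let $L$ be neutral, with $c$ non-constant in (3.1). There are polynomials $R_g$ of degree at most $k$, depending continuously on $g\in\mathcal Y$ and holomorphically on $\lambda$ for $g=f_\lambda$, with the following properties.*

(i) *For each $\tau$ there is a coordinate $y=x+O(x^{k+1})$ in which every return map satisfies*
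$$h(y)^{-k}=\mu^{-k}\bigl(y^{-k}+R_\tau(y)+\xi_h(y)+O(y^{k+1})\bigr).\tag{3.5}$$
*Here $R_\tau=\int R_g\,d\tau(g)$, and $\xi_h$ is a polynomial with $\mathbb E\xi_h=0$ and $\xi_h(0)=-k(c(h)-\mathbb Ec)$.*

(ii) *If $R_g=0$ then $\nu(g)>2k$. If $R_g$ vanishes to order exactly $j$ at $0$, then $\nu(g)=k+j\le2k$ and $\mu^{k+j}=1$.*

(iii) *The function $c(h_w)$ is a sum $\sum_ic_i(w_i)$ of holomorphic functions on $\Lambda$.*

*Proof.* By (3.1) we have
$$h(x)^{-k}=\mu^{-k}\bigl(x^{-k}+P_h(x)+O(x^{k+1})\bigr),$$
where $P_h$ is a polynomial of degree at most $k$ and $P_h(0)=-kc(h)$.

Fix $f\in\mathcal Y$. Using the inverse branches of $f$ along $L$, put $H_i=f^{-i}\circ f_{w_i}\circ f^{i-1}$. Then $h_w=f^p\circ H_p\circ\dots\circ H_1$. Varying $w_i$ alone shows that $H_i(x)=x+O(x^{k+1})$. So $H_i(x)^{-k}=x^{-k}+P_i(x)+O(x^{k+1})$, where the polynomial $P_i$ has degree at most $k$ and depends only on $f_{w_i}$.

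Substituting $x+O(x^{k+1})$ into a polynomial changes it by $O(x^{k+1})$. Therefore $P_{h_w}=P_{f^p}+\sum_iP_i$. This proves (iii), and it gives
$$\mathbb EP_h=\int P_{g^p}\,d\tau(g).$$

Let $R_g$ be the sum of those terms of $P_{g^p}$ whose exponents $j$ satisfy $\mu^{k+j}=1$. Define $y$ by $y^{-k}=x^{-k}+Q(x)$, with $\deg Q\le k$. This replaces $P_h(y)$ by $P_h(y)+\mu^kQ(\mu y)-Q(y)$. We can choose $Q$ to cancel all terms of $\mathbb EP_h$ with $\mu^{k+j}\ne1$. This proves (i), with $\xi_h=P_h-\mathbb EP_h$.

For $\tau=\delta_g$, equation (3.5) reads $g^p(y)=\mu y\,(1+y^kR_g(y)+O(y^{2k+1}))^{-1/k}$. This gives (ii). ∎

**Proposition 3.10.** *If $L$ is not strongly parabolic, then on an open dense subset of $\mathfrak M$ either $\chi(\tau,L)<0$ or $L$ is non-absorbing.*

*Proof.* If $m\equiv0$ then $\chi=-\infty$.

Suppose that $m\not\equiv0$ and $L$ is not neutral. We require that $m$ has no zero on $\Gamma^p$ and that $|m|\not\equiv1$ there. These conditions are open. They are dense, because we may take $\Gamma$ to come from finitely many small balls avoiding the zeros of $\lambda\mapsto m(f_\lambda^p)$.

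If $\chi\ge0$, put $V=-\log|x|$. Then $\Delta V=-\log|m|+O(x)$. So $\mathbb E\Delta V\le O(|x|)$, while $\mathbb E(\Delta V)^2$ is bounded below by a positive constant. Lemma 3.8 applies.

Now let $L$ be neutral. Since it is not strongly parabolic, $c$ is non-constant and $R_g=0$ for all $g$. We require that $c(\Gamma^p)$ lies in no real line, which is again an open and dense condition. Then $\xi=\xi_h(0)$ has non-degenerate covariance as a random vector in $\mathbb R^2$. In the variable $Z=y^{-k}$, one step is
$$Z\mapsto\mu^{-k}\bigl(Z+\xi_h(y)+O(y^{k+1})\bigr).$$

Choose a real-linear isomorphism $\mathsf A$ of $\mathbb C$ and a number $\beta\in\mathbb C$ as follows.

- If $\mu^{2k}=1$, choose $\mathsf A$ with $\mathbb E(\mathsf A\xi)^2=0$, and put $\beta=0$.
- Otherwise let $\mathsf A$ be the identity, and choose $\beta$ with $\beta(\mu^{2k}-1)=\frac12\mathbb E\xi^2$.

In both cases $\mathsf A$ commutes with multiplication by $\mu^{-k}$. For $V=\log|\mathsf AZ|+\operatorname{Re}(\beta Z^{-2})$ we get
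$$\Delta V=\operatorname{Re}\left(\frac{\mathsf A\xi_h(y)}{\mathsf AZ}-\frac{(\mathsf A\xi)^2}{2(\mathsf AZ)^2}+\frac{\beta(\mu^{2k}-1)}{Z^2}\right)+O(|y|^{2k+1}).$$
Thus $\mathbb E\Delta V=O(|y|^{2k+1})$. By non-degeneracy, $\mathbb E(\Delta V)^2$ is at least a positive multiple of $|y|^{2k}$. Since $V\sim k\log(1/|y|)$, Lemma 3.8 applies. ∎

**Proposition 3.11.** *If $L$ is strongly parabolic, then (Neg)(a) fails on a non-empty open subset of $\mathfrak M$.*

*Proof.* It suffices to find, for an open set of $\tau$, a non-empty open set of initial values with the following property. With positive probability, the orbit under the return maps stays in a small punctured disc and tends to $a$. Along such an orbit the derivatives of the return maps are non-zero and tend to $\mu$, so the Lyapunov exponent is zero.

If $c$ is constant, then $L$ is of type (P) for every $\tau$, and the petal is such a set.

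Let $c$ be non-constant. Put $\nu=\min_g\nu(g)\in[k,2k]$, attained at $f_{\lambda_0}$. By Lemma 3.9, $\mu^\nu=1$ and
$$R_\tau(y)=k\,b(\tau)y^{\nu-k}+O(y^{\nu-k+1}),\qquad b(\tau)=\int b(g)\,d\tau(g),\qquad b(f_{\lambda_0})\ne0.$$
Write $y=re^{i\phi}$ and $u=\log(h(y)/\mu y)$. One step adds $\operatorname{Re}u$ to $\log r$, and adds $\arg\mu+\operatorname{Im}u$ to $\phi$. By (3.5),
$$u=-\frac{y^k}{k}\bigl(R_\tau(y)+\xi_h(y)\bigr)+\frac{y^{2k}}{2k}\bigl(R_\tau(0)+\xi_h(0)\bigr)^2+O(y^{2k+1}).\tag{3.6}$$

*Case $\nu<2k$.* Take any $\tau$ in the non-empty open set $\{b(\tau)\ne0\}$, and rescale $y$ so that $b(\tau)=1$. Then $\mathbb Eu=-y^\nu+O(y^{\nu+1})$ and $|u|^2=O(r^{\nu+1})$. For $W=r^{1/2}+1-\cos\nu\phi$ we obtain
$$\mathbb E\Delta W=-\tfrac12r^{\nu+1/2}\cos\nu\phi-\nu r^\nu\sin^2\nu\phi+O(r^{\nu+1}).$$
This is at most $-\frac15r^{\nu+1/2}$ wherever $W$ is small enough.

*Case $\nu=2k$.* Rescale $x$ so that $b(f_{\lambda_0})=1$. Take an analytic disc centered at $\lambda_0$ on which some $c_i$ of Lemma 3.9(iii) is non-constant. Let $\tau_0$ be the image of the uniform measure on a small circle about its center. The mean value property and independence give, for $\tau_0$,
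$$b(\tau_0)=1,\qquad\mathbb E\xi_h(0)^2=0,\qquad s:=\frac{\mathbb E|\xi_h(0)|^2}{2k^2}>0.$$
So by (3.6), $\mathbb Eu=-y^{2k}+O(r^{2k+1})$ and $\mathbb E(\operatorname{Im}u)^2=sr^{2k}+O(r^{2k+1})$. Let $\psi$ be smooth with period $\pi/k$, and put $V=-\log r+\psi(\phi)$. Then
$$\mathbb E\Delta V=r^{2k}\left(\cos2k\phi-\psi'\sin2k\phi+\tfrac s2\psi''+O(r)\right).\tag{3.7}$$

Put $\varrho(\phi)=\exp(\cos(2k\phi)/ks)$, and let $\kappa>0$ be the $\varrho$-weighted mean of $\cos2k\phi$ over a period. Define $\psi$ by $\psi(0)=0$ and
$$\psi'(\phi)=\frac{2}{s\varrho(\phi)}\int_0^\phi(\kappa-\cos2kv)\varrho(v)\,dv.$$
This function is odd and periodic, so $\psi$ is periodic. Since $\frac s2\psi''-\psi'\sin2k\phi=\frac{s}{2\varrho}(\varrho\psi')'$, the bracket in (3.7) equals $\kappa+O(r)$.

For general $\tau$ and this fixed $\psi$, the coefficient of $r^{2k}$ in $\mathbb E\Delta V$ depends continuously on $b(\tau)$, $\mathbb E\xi_h(0)^2$ and $\mathbb E|\xi_h(0)|^2$, uniformly in $\phi$. So for each $\tau$ near $\tau_0$ we have $\mathbb E\Delta V\ge\frac\kappa2r^{2k}$ for small $r$. Also $\Delta V=O(r^k)$. Hence, for small $\delta>0$, the function $W=e^{-\delta V}\asymp r^\delta$ satisfies $\mathbb E\Delta W\le-c'r^{2k+\delta}$ for small $r$, with $c'>0$.

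*Conclusion.* In both cases $W$ is positive and continuous, and $\inf W=0$. For small $\varepsilon$, the set $\{W<\varepsilon\}$ lies in a small punctured disc, and on it $\mathbb E\Delta W\le-c'r^A$ for some $c',A>0$.

Start in $\{W<\varepsilon/2\}$ and stop on leaving $\{W<\varepsilon\}$. By the maximal inequality for supermartingales, the process never stops with probability at least $1/2$. The sum of the $r_j^A$ before stopping has finite expectation. So $r_j\to0$ almost surely on that event. ∎

**Proof of Theorem 1.2.** Necessity is Proposition 3.11. For sufficiency, intersect $\mathcal A$ with the finitely many open dense sets given by Proposition 3.10, and take $\tau$ in the intersection. Let $\Omega$ be the set of points that land on $S$ with probability zero. Its complement is at most countable, by Lemma 2.2(ii).

Let $z\in\Omega$. By Propositions 3.6 and 3.10, almost surely its orbit enters $T$ or converges to a singular cycle with $\chi<0$. Proposition 3.6 and Lemma 3.7 give (b). Cauchy's estimate then gives (a), with $c_\tau=\log\rho_\tau$.

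By (b), $z\notin J_\gamma$ almost surely. The set $\{(\gamma,z):z\in J_\gamma\}$ is Borel [S21, §3.1], so Fubini's theorem shows that $J_\gamma$ has zero area almost surely. ∎

### 3.5. Families without singular points

**Proof of Theorem 1.3.** Let $\mathcal R$ be the set of $\tau$ for which $\operatorname{osc}M_\tau^n\varphi\to0$ for every real continuous $\varphi$, where $\operatorname{osc}=\max-\min$. The maximum of $M_\tau^n\varphi$ is non-increasing in $n$, and the minimum is non-decreasing. So (Conv)(I) holds on $\mathcal R$ with $l=r=1$. For a dense sequence $\varphi_j$,
$$\mathcal R=\bigcap_{i,j}\bigcup_n\{\tau:\operatorname{osc}M_\tau^n\varphi_j<1/i\}.$$
Hence $\mathcal R$ and $\mathcal A\cup\mathcal R$ are $G_\delta$ sets.

It remains to show that the measures $\tau_t$ from the proof of Theorem 1.1 lie in $\mathcal R$ when Proposition 3.5(ii) holds. We use Doeblin's argument.

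Let $b$ be a fixed point of some map in $\mathcal Y_{B_t}$. By Lemma 2.1(ii), every point close to $b$ can be mapped exactly to $b$. Since all orbits are dense, each $z$ has $b\in\mathcal Y_{B_t}^n(z)$ for all large $n$. So for any $z,z'$ there is $n\ge N$ such that the open sets $\mathcal Y_{B_t}^n(z)$ and $\mathcal Y_{B_t}^n(z')$ intersect.

By Sard's theorem, the intersection contains a common regular value of $w\mapsto f_w(z)$ and $w\mapsto f_w(z')$. The law of the parameter has a density bounded below on $B_t$. By the submersion theorem, the measures $(M_{\tau_t}^*)^n\delta_y$, for all $y$ near $z$ or $z'$, dominate one positive multiple of area on one disc.

Total variation distances do not increase under $M_{\tau_t}^*$. By compactness of $\hat{\mathbb C}^2$, there are $n$ and $\theta<1$ with $\operatorname{osc}M_{\tau_t}^n\varphi\le\theta\operatorname{osc}\varphi$ for all $\varphi$. Thus $\tau_t\in\mathcal R$. ∎

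## 4. Random relaxed Newton's method

Write $N_\lambda=N_{g,\lambda}$ and $d=\deg g$, and let $P=\{g'=0,\ g\ne0\}$. Let $|\lambda-1|<1$. A root of multiplicity $j$ is a fixed point of $N_\lambda$ with multiplier $1-\lambda/j$, of modulus less than one. The point $\infty$ is fixed with multiplier $m(\lambda)=(1-\lambda/d)^{-1}$, of modulus greater than one. The points of $P$ are mapped to $\infty$.

Let $T$ be a union of small open discs about the roots, on which the maps $N_\lambda$, $\lambda\in\operatorname{supp}\eta$, contract uniformly toward the centers. Put $\Gamma=\{N_\lambda:\lambda\in\Lambda(c,1/3)\}$ and $v=-cg/g'$. Then for $z\in\mathbb C\setminus P$,
$$\Gamma(z)\text{ is the closed disc with center }z+v(z)\text{ and radius }|v(z)|/3.\tag{4.1}$$

**Proposition 4.1.** *Every $z\in\mathbb C\setminus P$ reaches $T$ under $\Gamma$.*

*Proof.* Let $K$ be the set of points that do not reach $T$. It is compact and $\Gamma$-invariant.

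*Step 1: the points of $P\cup\{\infty\}$ are isolated in $K$.* Use the coordinate $x=1/z$, and put $u=|m(c)|>1$.

The union of the basins of the roots under $N_c$ accumulates at $\infty$. Indeed, either $N_c$ is an affine contraction, or $\infty$ lies in its Julia set, which is the boundary of every attracting basin. Near $x=0$, the map $N_c$ multiplies $|x|$ by a factor between $u^{1/2}$ and $u^2$. So the basins meet every annulus $\{\rho\le|x|\le u^2\rho\}$ with $\rho$ small.

The values of $m$ on the interior of $\Lambda(c,1/3)$ cover $m(c)\exp(\{|t|<\varepsilon\})$ for some $\varepsilon>0$. Their $n$-fold products cover $m(c)^n\exp(\{|t|<n\varepsilon\})$. For large $n$ this contains the closed annulus with radii $u^n$ and $u^{n+2}$. By Hurwitz's theorem and compactness of that annulus,
$$\Gamma^n(x)\supset\{x':u^n|x|\le|x'|\le u^{n+2}|x|\}$$
for all small $x\ne0$. Hence such $x$ are not in $K$. Applying $N_c$ shows that the points of $P$ are isolated in $K$ as well.

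*Step 2: no component is mapped to itself.* Put $K'=K\setminus(P\cup\{\infty\})$, and suppose that $K'\ne\emptyset$. By Step 1, it is a compact subset of $\mathbb C$. On it $v$ has neither zeros nor poles. The disc (4.1) contains no isolated point of $K$, so $\Gamma(K')\subset K'$.

Let $E$ be a connected component of $K'$. We claim that $\Gamma(E)\cap E=\emptyset$. Otherwise the connected set $\Gamma(E)$ lies in $E$. By (4.1), $N_c(E)$ is a compact connected subset of $\operatorname{int}K'$. So it lies in one component $U$ of $\operatorname{int}K'$, and $U\subset E$.

Thus $N_c$ maps the bounded domain $U$ into a compact subset of itself. It is then a uniform contraction of the hyperbolic metric, and so it has a fixed point in $U$. This is a zero of $v$ in $K'$, a contradiction.

*Step 3: the largest disc.* By (4.1) and compactness, $K'$ contains a closed disc $D$ of maximal radius $R>0$. Let $a$ be its center. The function $v$ is holomorphic and zero-free on $D$, so $v(z)/(z-a)$ has winding number $-1$ along $\partial D$. Hence there are $z\in\partial D$ and $s>0$ with
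$$v(z)=-s(z-a).$$
The disc $\Gamma(z)\subset K'$ has radius $sR/3$, and its center is at distance $|1-s|R$ from $a$. By Step 2 it is disjoint from $D$. Therefore
$$|1-s|>1+s/3,$$
which forces $s>3$. So $\Gamma(z)$ has radius greater than $R$. This contradiction shows that $K'=\emptyset$. ∎

**Proof of Theorem 1.4.** (I) By Proposition 4.1 and Lemma 2.2(i), almost every orbit enters $T$ or approaches $P\cup\{\infty\}$. In the first case it converges exponentially fast to a root. In the second case it tends to $\infty$. Since $\infty$ is uniformly repelling, the orbit must then land on $\infty$. By Lemma 2.2(ii), this has probability zero for all but countably many initial values.

Suppose that $\eta$ has no atoms, and let $z\in\mathbb C\setminus P$. Either $z$ is a root, or $\lambda\mapsto N_\lambda(z)$ is injective. In both cases $N_\lambda(z)\in\mathbb C\setminus P$ almost surely. So almost surely the orbit never lands on $\infty$.

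(II) Since $r<1/3$, we can choose $\rho\in(0,1)$ with $r(2+\rho)<\rho$. Let $D_\pm$ be the closed discs of radius $\rho$ about $\pm1$. Define a holomorphic function $g_0$ to be a branch of $(1-z)^c$ near $D_-$ and a branch of $(1+z)^c$ near $D_+$. For $z\in D_\mp$,
$$z-\lambda\frac{g_0(z)}{g_0'(z)}=\pm1+\Bigl(1-\frac\lambda c\Bigr)(z\mp1).$$
For $\lambda\in\Lambda(c,r)$, this point lies within $r(2+\rho)<\rho$ of $\pm1$.

By Runge's theorem, polynomials approximate $g_0$ uniformly on two slightly larger disjoint discs. For a close enough approximation $g$,
$$N_{g,\lambda}(D_\mp)\subset\operatorname{int}D_\pm\qquad\text{for all }\lambda\in\Lambda(c,r).$$
This condition is open in $g$, and it persists when a small term of any higher degree is added. Every orbit starting in $D_-$ alternates between the two discs, so it does not converge. ∎

## 5. Examples

**Example 5.1.** Fix $\mu\ne0$, and let $f_\lambda(z)=\mu z+\lambda z^2$ for $\lambda\in\mathbb C\setminus\{0\}$. Here $S=\{0,\infty\}$, and the family is not nice. It is tame, so (Conv) holds on an open dense set for every $\mu$.

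At $0$ we have $k=1$. Also $\nu=1$ for $\mu=1$, and $\nu=2$ for $\mu=-1$. In all other cases $\nu\ge3$, since a finite $\nu$ is a multiple of the order of $\mu$. Hence (Neg) holds on an open dense set if and only if $\mu\ne\pm1$.

**Example 5.2.** Let $f_\lambda(z)=z+1+\lambda/z$ for $\lambda\ne0$. For each compact set of parameters, a right half-plane is invariant. So the family is tame, and (Conv) holds on an open dense set.

It is not mild. The map $f_{-1}$ increases $\operatorname{Re}z$ by at least $1/3$ on $\{\operatorname{Re}z\ge3/2\}$, and its critical points $\pm i$ enter this half-plane in two steps. So $f_{-1}$ has no attracting cycle. At $\infty$ we have $\nu=1$ and $k=2$, so (Neg) fails on a non-empty open set.

**Example 5.3.** For $\lambda\ne0,-1$, let $f_\lambda$ be the cubic polynomial with
$$f_\lambda(0)=1,\qquad f_\lambda(1)=0,\qquad f_\lambda'(0)=\lambda,\qquad f_\lambda'(1)=1/\lambda.$$
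Here $S=\{0,1,\infty\}$. The family is nice but exceptional, since $\chi(\tau,\{0,1\})=0$ for every $\tau$. The cycle $\{0,1\}$ has $k=0$, so (Neg) holds on an open dense set.

## 6. List of notations

- $\mathfrak M$, $S$, $\sigma$, $h_w$, $m$, $\chi$, $k$, $\nu$, (Conv), (Neg), tame, strongly parabolic: Section 1.
- $\Gamma^n$, $\mathcal Y_B$, $f_w$, $N$, reaches, trap: Section 2.
- Neutral, $\mu$, $\ell$, $c(h)$, types (A), (R), (P), (F), petal: Section 3.1.
- $B_t$, $\Gamma_t$, regular, captive: Section 3.2.
- $\Delta V$, non-absorbing, $R_\tau$, $\xi_h$: Section 3.4.

## References

[BD] C. Bonatti and L. J. Díaz, Persistent nonhyperbolic transitive diffeomorphisms, *Ann. of Math.* 143 (1996), 357–396.

[D] R. Durrett, *Probability: Theory and Examples*, Cambridge University Press.

[FS] J. E. Fornæss and N. Sibony, Random iterations of rational functions, *Ergodic Theory Dynam. Systems* 11 (1991), 687–708.

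[GP] L. Guerini and H. Peters, Random local complex dynamics, arXiv:1803.06205.

[HM] A. Hinkkanen and G. J. Martin, The dynamics of semigroups of rational functions I, *Proc. London Math. Soc.* 73 (1996), 358–384.

[L] J. Lamperti, Criteria for the recurrence or transience of stochastic process I, *J. Math. Anal. Appl.* 1 (1960), 314–330.

[Mc] C. McMullen, Families of rational maps and iterative root-finding algorithms, *Ann. of Math.* 125 (1987), 467–493.

[Mi] J. Milnor, *Dynamics in One Complex Variable*, 3rd ed., Princeton University Press, 2006.

[S11] H. Sumi, Random complex dynamics and semigroups of holomorphic maps, *Proc. London Math. Soc.* 102 (2011), 50–112.

[S13] H. Sumi, Cooperation principle, stability and bifurcation in random complex dynamics, *Adv. Math.* 245 (2013), 137–181.

[S21] H. Sumi, Negativity of Lyapunov exponents and convergence of generic random polynomial dynamical systems and random relaxed Newton's methods, *Comm. Math. Phys.* 384 (2021), 1513–1583; arXiv:1608.05230.

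[SW] H. Sumi and T. Watanabe, Non-i.i.d. random holomorphic dynamical systems and the generic dichotomy, *Nonlinearity* 35 (2022); arXiv:2101.08968.
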